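# A short construction of dissipative measure-valued solutions in polyconvex thermoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christoforou, Galanopoulou and Tzavaras construct dissipative measure-valued solutions of adiabatic polyconvex thermoelasticity by iterating a convex minimization problem. We give a short proof that needs only strict convexity instead of uniform convexity. The original argument has a gap: it replaces the relaxed minors by the true minors inside nonlinear averages, having shown only that their means agree. We show by example that this replacement can fail. We obtain every conclusion without the replacement for the original time stepping, and every conclusion exactly as printed when the same minimization step is under-relaxed.

## 1. Setting and result

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carry normalized measure. Put $Q=\mathbb T^3\times[0,\infty)$, $Q_T=\mathbb T^3\times[0,T]$ and $\Phi(F)=(F,\operatorname{cof}F,\det F)\in\mathbb R^{19}$. The internal energy of the material is $e(\Phi(F),\eta)$, where $\eta$ is the entropy.

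A *state* is a point $U=(v,\xi,\eta)$ of $K=\mathbb R^3\times\mathbb R^{19}\times[0,\infty)$, with $\xi=(F,\zeta,w)$. Write
$$
I(U)=\tfrac12|v|^2+e(\xi,\eta),\qquad E(U)=\int_{\mathbb T^3} I(U)\,dx,\qquad \theta=e_\eta,\qquad \Sigma=D\Phi(F)^{T}e_\xi .
$$
Thus $\theta(\Phi(F),\eta)$ is the temperature and $\Sigma(\Phi(F),\eta)$ is the stress. We abbreviate $\partial_\alpha\big(\frac{\partial\Phi}{\partial F_{i\alpha}}(F)v_i\big)$ to $\operatorname{div}(D\Phi(F)v)$.

**Hypotheses.** Let $p\ge4$, $q\ge2$, $\rho>1$, $\ell>1$, and put $N=|F|^p+|\zeta|^q+|w|^\rho+\eta^\ell$. Assume:

- **(H1)** $e\in C^1(\mathbb R^{19}\times[0,\infty))$ is strictly convex, and $\theta\ge\delta>0$.
- **(H2)** $cN-C\le e\le C(1+N)$, with $c>0$.
- **(H3)** $\theta/N\to0$ as $N\to\infty$.
- **(H4)** $|e_F|^{p/(p-1)}+|e_\zeta|^{p/(p-2)}+|e_w|^{p/(p-3)}\le C(1+N)$.

These are the hypotheses of [3], except that there $e$ is $C^3$ and uniformly convex.

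The data are $y^0\in W^{1,p}$, $v^0\in L^2$, $0\le\eta^0\in L^\ell$, and a heat supply $r$ that is bounded on each $Q_T$. Put $U^0=(v^0,\Phi(\nabla y^0),\eta^0)$.

**The scheme.** Let $0<\tau\le h$, and let $r^j$ be the time average of $r$ over $[j\tau,(j+1)\tau]$. Given $U^j$, let $\tilde U^j$ minimize
$$
\int\tfrac12|v-v^j|^2+e(\xi,\eta)\,dx
$$
among the fields of finite energy that satisfy
$$
\xi=\xi^j+h\operatorname{div}(D\Phi(F^j)v),\qquad \eta=\eta^j+h\,r^j/\theta(U^j). \tag{1}
$$
This is the minimization problem of [3]. Then set
$$
U^{j+1}=U^j+\tfrac{\tau}{h}\,(\tilde U^j-U^j). \tag{2}
$$
For $\tau=h$ this is exactly the scheme of [3]. For $\tau<h$ one follows the linear interpolant of that step for time $\tau$ and then minimizes again.

As is implicit in [3], we suppose that the entropy prescribed in (1) stays in $[0,\infty)$, since otherwise the scheme is undefined. This is automatic if $r\ge0$. The sign of $r$ plays no other role.

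Let $U^h,\tilde U^h,r^h$ be the step functions equal to $U^j,\tilde U^j,r^j$ on $[j\tau,(j+1)\tau)$.

**Theorem 1.** *The minimizers exist and are unique. Let $h\to0$ along any sequence, with $0<\tau=\tau(h)\le h$. Along a subsequence, $U^h$ and $\tilde U^h$ generate the same Young measure $\nu$ on $K$. Denote its variable by $\lambda$, and put $(\bar v,\bar F,\bar\eta)=\langle\nu,(\lambda_v,\lambda_F,\lambda_\eta)\rangle$.*

**(a)** *There is a motion $y$ with $y(0)=y^0$, $\partial_ty=\bar v$ and $\nabla y=\bar F$. On every bounded time interval,*
$$
y\in W^{1,\infty}(L^2)\cap L^\infty(W^{1,p}),\qquad \bar\eta\in L^\infty(L^\ell),\qquad \Phi(\bar F)\in L^\infty(L^p\times L^q\times L^\rho).
$$
*The equations*
$$
\begin{aligned}
\partial_t\Phi(\bar F)&=\operatorname{div}(D\Phi(\bar F)\bar v),\\
\partial_t\bar v&=\operatorname{div}\langle\nu,\Sigma(\lambda_\xi,\lambda_\eta)\rangle,\\
\partial_t\bar\eta&=\langle\nu,r/\theta(\lambda_\xi,\lambda_\eta)\rangle
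\end{aligned}\tag{3}
$$
*hold in distributions, with initial value $U^0$. There is a Radon measure $\gamma\ge0$ on $Q$ such that, for all $0\le\varphi\in C_c^\infty([0,\infty))$,*
$$
-\varphi(0)E(U^0)-\int_Q\varphi'(t)\big(\langle\nu,I\rangle\,dx\,dt+d\gamma\big)\le\int_Q r\varphi\,dx\,dt. \tag{4}
$$

**(b)** *If $p>4$, which is automatic when $e$ is uniformly convex, then*
$$
\langle\nu,\lambda_\xi\rangle=\langle\nu,\Phi(\lambda_F)\rangle=\Phi(\bar F).
$$

**(c)** *If $\tau/h^2\to0$, then $\nu_{x,t}$ is carried by $\{\lambda_\xi=\Phi(\lambda_F)\}$ for almost every $(x,t)$. Hence (3) and (4) hold with $\Phi(\lambda_F)$ in place of $\lambda_\xi$.*

## 2. Previous results and what is new

Demoulini, Stuart and Tzavaras [4] introduced the scheme for isothermal elastodynamics, using Qin's transport identities for the minors [9]. Their solutions have the form (a)–(b): the Young measure lives on the extended variables, and the constraint holds for its mean. They proved weak–strong uniqueness for such solutions in [5]. Also in the isothermal case, Miroshnikov and Tzavaras [8] proved error estimates, and Lasarzik [7] related these solutions to energy-variational ones.

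The thermoelastic theorem is [3, Theorem 5], and I know of no other proof of it. Koumatos, Tzavaras and Vikelis [6] recently gave a different, energy-conserving scheme for energies convex in $F$. They leave the polyconvex case to future work.

**Relation to the printed theorem.** Theorem 5 of [3] is statement (a) for $\tau=h$, but with $\Phi(\lambda_F)$ written in place of $\lambda_\xi$. The justification given there for this substitution is the weak convergence expressed by (b). Equality of means does not permit a substitution inside the nonlinear functions $\Sigma$, $1/\theta$ and $e$.

Parts (a) and (b) prove the theorem for the original scheme without that substitution. Part (c) gives all the printed conclusions, for the same energies and data and from the same minimization problem.

I do not prove the substitution for $\tau=h$. Proposition 2 shows that it is false for some uniformly bounded data depending on $h$, so it cannot follow from the energy estimates and (b). Whether it holds for every fixed datum is left open.

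**The simplifications.** The proof rests on three observations.

1. The hypotheses force $2q\le p$ and $3\rho\le p$. Each step is therefore an unconstrained minimization on $W^{1,p}$, and the minimizer is itself an admissible variation. This replaces the regularity argument and the local energy inequalities of [3].
2. The Young measure of the *pair* $(U^h,\tilde U^h)$ lies on the diagonal. This identifies every flux and source term at once. No piecewise linear interpolants or recession functions are needed.
3. The first equation of (3) holds for every motion of the stated regularity, so no limit has to be taken in it. Parts (a) and (c) use no weak continuity of minors, and we use none of the lemmas that [3] imports from [4].

Testing with the minimizer is standard for convex energies; see [6], where $r$ is also averaged as above. The truncation that produces $\gamma$ follows the appendix of [5], an option noted in [3]. The update (2) is the familiar explicit Euler step for a Yosida approximation.

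Besides the direct method, we use two classical results.

**Young measure theorem** [2]. Let $Z^h$ be bounded in $L^1(Q_T)$, with values in a closed set $M\subset\mathbb R^m$. Along a subsequence there is a measurable family of probability measures $\pi_{x,t}$ on $M$ such that $g(Z^h)\rightharpoonup\langle\pi,g\rangle$ in $L^1(Q_T)$ whenever $g$ is continuous and $g(Z^h)$ is uniformly integrable.

**Weak continuity of minors** (Reshetnyak; Ball [1]), used only for (b). If $y_n\rightharpoonup y$ in $W^{1,p}(\mathbb T^3;\mathbb R^3)$ with $p>3$, then $\Phi(\nabla y_n)\to\Phi(\nabla y)$ in distributions.

## 3. Proof of Theorem 1

Adding a constant to $e$ changes neither the scheme nor the conclusions, so assume $e\ge c(1+N)$. Constants may depend on $T$, but not on $h$ or $\tau$.

### Step 0. Preliminaries

At $(\xi,\eta)=(0,\zeta,0,0)$, convexity gives $e-e(0)\le e_\zeta\cdot\zeta$. By (H2) and (H4), it follows that $|\zeta|^q\le C|\zeta|^{1+q(1-2/p)}$ for large $|\zeta|$. In the same way, $|w|^\rho\le C|w|^{1+\rho(1-3/p)}$ for large $|w|$. Hence $2q\le p$ and $3\rho\le p$, and Hölder's inequality gives
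$$
\Phi(F),\ D\Phi(F)G\in L^p\times L^q\times L^\rho\qquad\text{for all }F,G\in L^p. \tag{5}
$$
If $e$ is uniformly convex, then (H2) also forces $\rho\ge2$, so $p\ge6$.

The three blocks of $D\Phi(F)$ have degrees $0,1,2$ in $F$, and $|F|\le CI(U)^{1/p}$. So (H4) gives, for any two states,
$$
|D\Phi(F)^Te_\xi(\tilde U)|\le C\big(I(U)+I(\tilde U)\big)^{1-1/p}. \tag{6}
$$

For smooth maps, the Piola identity $\partial_\alpha\big[\frac{\partial\Phi}{\partial F_{i\alpha}}(\nabla y)\big]=0$ and the chain rule give
$$
\operatorname{div}(D\Phi(\nabla y)u)=D\Phi(\nabla y)\nabla u, \tag{7}
$$
$$
\partial_t\Phi(\nabla y)=\operatorname{div}(D\Phi(\nabla y)\partial_ty). \tag{8}
$$
Since $p\ge4$, the maps $\Phi:L^p\to L^1$ and $D\Phi:L^p\to L^2$ are continuous on sets of finite measure. By mollification, (7) holds for all $y,u\in W^{1,p}$. Likewise, (8) holds whenever $\nabla y\in L^p_{\rm loc}$ and $\partial_ty\in L^2_{\rm loc}$ in space-time.

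### Step 1. One minimization

Suppose that $E(U^j)<\infty$ and $F^j=\nabla y^j$. By (5), this is true for $j=0$. We drop the index $j$.

The constraint (1) prescribes $\tilde\eta\in L^\ell$, and its $F$-component forces the velocity $u$ of a competitor to lie in $W^{1,p}$. Conversely, by (5) and (7), every $u\in W^{1,p}$ gives a competitor. So the problem is to minimize
$$
J(u)=\int\tfrac12|u-v|^2+e\big(\xi+hD\Phi(F)\nabla u,\tilde\eta\big)\,dx\qquad\text{over }u\in W^{1,p}.
$$
This functional is finite, strictly convex, and lower semicontinuous by Fatou's lemma. It is coercive, because $J(u)\ge\frac12\|u-v\|_2^2+c\|F+h\nabla u\|_p^p$. It therefore has a unique minimizer $\tilde v$.

Along any line in $W^{1,p}$, the difference quotients of the integrand are integrable, and they are monotone by convexity. We may thus differentiate under the integral:
$$
\int(\tilde v-v)\cdot\phi+h\,e_\xi(\tilde U)\cdot D\Phi(F)\nabla\phi\,dx=0\qquad\text{for all }\phi\in W^{1,p}. \tag{9}
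$$
Take $\phi=\tilde v$ and use $hD\Phi(F)\nabla\tilde v=\tilde\xi-\xi$. This shows that the $v$- and $\xi$-terms of $\int DI(\tilde U)\cdot(\tilde U-U)\,dx$ cancel, leaving only the $\eta$-term. Hence
$$
E(\tilde U)-E(U)+\int B(U,\tilde U)\,dx=h\int r^j\,\frac{\theta(\tilde U)}{\theta(U)}\,dx, \tag{10}
$$
where
$$
B(U,\tilde U)=I(U)-I(\tilde U)-DI(\tilde U)\cdot(U-\tilde U).
$$
By strict convexity, $B\ge0$, with equality only for $U=\tilde U$.

The convex combination $U^{j+1}$ has finite energy, and $F^{j+1}=\nabla y^{j+1}$ with $y^{j+1}=y^j+\tau\tilde v^j$. So the iteration continues.

### Step 2. Bounds

Convexity gives $E(U^{j+1})-E(U^j)\le\frac\tau h\big(E(\tilde U^j)-E(U^j)\big)$. Also $\delta\le\theta\le CI$. For $j\tau\le T$, (10) therefore yields
$$
\frac{E(U^{j+1})-E(U^j)}{\tau}+\frac1h\int B(U^j,\tilde U^j)\,dx\le\int r^j\,\frac{\theta(\tilde U^j)}{\theta(U^j)}\,dx\le CE(\tilde U^j). \tag{11}
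$$
It also yields $E(\tilde U^j)\le E(U^j)+ChE(\tilde U^j)$, so $E(\tilde U^j)\le2E(U^j)$ for small $h$. Thus $E(U^{j+1})\le(1+C\tau)E(U^j)$. Iterating this and then summing (11), we obtain
$$
\sup_{t\le T}\big(E(U^h)+E(\tilde U^h)\big)\le C,\qquad \int_{Q_T}B(U^h,\tilde U^h)\,dx\,dt\le Ch. \tag{12}
$$

### Step 3. The limit: proof of (a)

Let $\pi$ be a Young measure on $K\times K$ generated by $(U^h,\tilde U^h)$. A diagonal subsequence serves for all $T$. By (12), $\langle\pi,\min(1,B)\rangle=0$, so $\pi$ is carried by the diagonal. Let $\nu$ be its common marginal.

Call a continuous function $g(U,\tilde U)$ *subcritical* if
$$
|g|\le\varepsilon\big(I(U)+I(\tilde U)\big)+C_\varepsilon\qquad\text{for every }\varepsilon>0.
$$
For such $g$, (12) gives uniform integrability, and so
$$
g(U^h,\tilde U^h)\rightharpoonup\langle\nu,g(\lambda,\lambda)\rangle\quad\text{in }L^1(Q_T). \tag{13}
$$
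The functions $r^h$ are uniformly bounded on $Q_T$ and tend to $r$ in measure. So (13) remains true with a factor $r^h$ on the left and $r$ on the right.

By (H1)–(H3) and (6), the following functions are subcritical:
$$
U,\qquad\tilde U,\qquad\Phi(F),\qquad D\Phi(F)^Te_\xi(\tilde U),\qquad 1/\theta(U),\qquad\theta(\tilde U)/\theta(U).
$$
On the diagonal, the last three equal $\Sigma$, $1/\theta$ and $1$.

*The energy.* Along a further subsequence, $I(U^h)\,dx\,dt$ converges weakly-$*$ to a Radon measure $\mu$ on $Q$. Apply (13) to $\min(I(U),k)$ and let $k\to\infty$. This gives
$$
\gamma:=\mu-\langle\nu,I\rangle\,dx\,dt\ge0,\qquad \int\langle\nu_{x,t},I\rangle\,dx\le C\quad\text{for a.e. }t\le T.
$$
By Jensen's inequality, $(\bar v,\bar F,\bar\eta)\in L^\infty(0,T;L^2\times L^p\times L^\ell)$.

*The motion.* Put $y(t)=y^0+\int_0^t\bar v\,ds$. For $t\in[j\tau,(j+1)\tau)$, put
$$
y^h(t)=y^j=y^0+\int_0^{j\tau}\tilde v^h\,ds.
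$$
By (12) and (13), $y^h(t)\rightharpoonup y(t)$ in $W^{1,p}$ for each $t$, with bounds uniform for $t\le T$. Hence $\nabla y=\bar F$. Together with (5), this gives the stated regularity. The first equation of (3), with its initial value, is (8) applied to $y$ extended by $y^0$ for $t<0$.

*The balance laws.* Write $D_\tau f(t)=(f(t+\tau)-f(t))/\tau$. By (1), (2), (9) and (11),
$$
D_\tau v^h=\operatorname{div}\big(D\Phi(F^h)^Te_\xi(\tilde U^h)\big),\qquad
D_\tau\eta^h=\frac{r^h}{\theta(U^h)},\qquad
D_\tau E(U^h)\le\int r^h\frac{\theta(\tilde U^h)}{\theta(U^h)}\,dx.
$$
The right sides converge by (13).

For the left sides, let $f^h$ be $v^h$, $\eta^h$ or $I(U^h)$. It equals a fixed function $f^0\in L^1$ for $t<\tau$, and it converges weakly-$*$ to a measure $f$. For $\phi\in C_c^\infty(Q)$,
$$
\begin{aligned}
\int_Q\phi\,D_\tau f^h
&=-\int_\tau^\infty\!\!\int f^h(t)\,D_\tau\phi(t-\tau)\,dx\,dt-\frac1\tau\int_0^\tau\!\!\int f^0\phi\,dx\,dt\\
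&\longrightarrow-\int_Q\partial_t\phi\,df-\int f^0\phi(\cdot,0)\,dx.
\end{aligned}
$$
This proves the remaining equations of (3). Taking $f^h=I(U^h)$ and $\phi=\varphi(t)\ge0$ proves (4).

### Step 4. The constraint: proof of (b) and (c)

We have $F^{j+1}-F^j=\tau\nabla\tilde v^j$ and $\xi^{j+1}-\xi^j=\tau D\Phi(F^j)\nabla\tilde v^j$. Since $\xi^0=\Phi(F^0)$, telescoping gives
$$
\Phi(F^n)-\xi^n=\tau\sum_{j<n}A^j\nabla\tilde v^j,\qquad
A^j=\int_0^1\big[D\Phi(F^j+s\tau\nabla\tilde v^j)-D\Phi(F^j)\big]\,ds. \tag{14}
$$
Here $\nabla\tilde v^j=(\tilde F^j-F^j)/h$ and $|D^2\Phi(F)|\le C(1+|F|)$. Therefore
$$
|A^j|\le C\,\frac\tau h\,\big(1+|F^j|+|\tilde F^j|\big)\,|\tilde F^j-F^j|.
$$

*Proof of (c).* It follows that $|A^j\nabla\tilde v^j|\le C\tau h^{-2}(1+|F^j|+|\tilde F^j|)^3$. By (12) and (14),
$$
\|\Phi(F^h)-\xi^h\|_{L^1(Q_T)}\le C\tau/h^2.
$$
If $\tau/h^2\to0$, then (13) gives $\langle\nu,|\Phi(\lambda_F)-\lambda_\xi|\rangle=0$.

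*Proof of (b).* By (7), $A^j\nabla\tilde v^j=\operatorname{div}(A^j\tilde v^j)$. So for each $t\le T$, the field $\Phi(F^h)-\xi^h$ is the divergence of a field whose $L^1$ norm is at most
$$
C\int_{Q_T}\big(1+|F^h|+|\tilde F^h|\big)\,|\tilde F^h-F^h|\,|\tilde v^h|\,dx\,dt.
$$
The integrand vanishes on the diagonal, and it is subcritical because $2/p+1/2<1$. By (13), the integral tends to zero. Hence $\langle\nu,\lambda_\xi\rangle=\langle\nu,\Phi(\lambda_F)\rangle$.

Finally, apply weak continuity of minors to $y^h(t)\rightharpoonup y(t)$, and use dominated convergence in $t$. This gives $\langle\nu,\Phi(\lambda_F)\rangle=\Phi(\bar F)$. ∎

## 4. The substitution can fail when $\tau=h$

This section is not used in the proof of Theorem 1.

**Proposition 2.** *Let $\tau=h=1/n$. There are a smooth, uniformly convex $e$ satisfying (H1)–(H4), a constant $r>0$, and smooth data $(0,\Phi(\nabla y_n^0),0)$ bounded in $L^\infty$, such that every Young measure generated by the scheme violates*
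$$
\partial_t\bar\eta=\langle\nu,r/\theta(\Phi(\lambda_F),\lambda_\eta)\rangle. \tag{15}
$$

*Proof.* Fix a small $\varepsilon>0$. The constants below are independent of $\varepsilon$ and $n$. Let
$$
e=|F|^6+|\xi|^2+\eta^2+\eta\,(1+g(\zeta)),\qquad g(\zeta)=\sqrt{|\zeta|^2+\varepsilon^8},\qquad r=\varepsilon^4 .
$$
Since $g$ is convex and $|Dg|\le1$, we have $D^2e\ge\mathrm{Id}$ for $\eta\ge0$. Hence $B(U,\tilde U)\ge\frac12|U-\tilde U|^2$. Also $\theta=1+2\eta+g(\zeta)\ge1$, and (H1)–(H4) hold with $p=6$ and $q=\rho=\ell=2$.

For $n\ge1/\varepsilon$, take
$$
y_n^0=\varepsilon n^{-2}(\sin n^2x_1,\ \sin n^2x_2,\ 0).
$$
Then $|F^0|\le2\varepsilon$, $\det F^0=0$ and $\|\operatorname{cof}F^0\|_1=4\varepsilon^2/\pi^2$. By (1), $0\le\eta^j\le\varepsilon^4$ for $j\le n$.

In the first step, the competitor $u=-y_n^0/h$ has $|u|\le2\varepsilon^2$ and $\xi=(0,-\operatorname{cof}F^0,0)$. Since $v^0=0$, we get $E(U^1)\le J(u)\le C\varepsilon^4$. Summing (10) over the later steps gives, for $1\le j\le n$,
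$$
E(U^j)+\frac12\sum_{i=1}^{j-1}\|U^{i+1}-U^i\|_2^2\le C\varepsilon^4\Big(1+\max_{1\le i\le n}E(U^i)\Big).
$$
For small $\varepsilon$ the maximum can be absorbed, so the left side is at most $C\varepsilon^4$. In particular, $\|F^j\|_2^2+\|\zeta^j\|_2^2\le C\varepsilon^4$.

Because the cofactor is quadratic,
$$
\zeta^j=\operatorname{cof}F^j-\sum_{i=0}^{j-1}\operatorname{cof}(F^{i+1}-F^i).
$$
In $L^1$, the summand with $i=0$ is $\operatorname{cof}F^0+O(\varepsilon^3)$, and all the other terms together are $O(\varepsilon^4)$. Thus
$$
\|\zeta^j\|_1\ge4\varepsilon^2/\pi^2-C\varepsilon^3,\qquad \|\operatorname{cof}F^j\|_1\le C\varepsilon^4.
$$
Now use $1-s\le(1+s)^{-1}\le1-s+s^2$ for $s\ge0$. For small $\varepsilon$ and $1\le j\le n$, this gives
$$
\int\frac{dx}{\theta(\xi^j,\eta^j)}\le1-\frac{\varepsilon^2}{3},\qquad
\int\frac{dx}{\theta(\Phi(F^j),\eta^j)}\ge1-C\varepsilon^4 .
$$
Both integrands are bounded continuous functions of the state. So $\langle\nu,1/\theta(\lambda_\xi,\lambda_\eta)\rangle$ and $\langle\nu,1/\theta(\Phi(\lambda_F),\lambda_\eta)\rangle$ have different integrals over $Q_1$.

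The initial energies are bounded and $\eta^0=0$ is fixed, so Steps 1–3 still give the entropy equation in (3). Hence (15) fails. ∎

Since $y_n^0\rightharpoonup0$ in $W^{1,6}$, Step 4 shows that the identities (b) do hold in this example.

## References

1. J. M. Ball, *Convexity conditions and existence theorems in nonlinear elasticity*, Arch. Ration. Mech. Anal. 63 (1977), 337–403.
2. J. M. Ball, *A version of the fundamental theorem for Young measures*, in PDEs and Continuum Models of Phase Transitions, Lecture Notes in Phys. 344, Springer, 1989, 207–215.
3. C. Christoforou, M. Galanopoulou and A. E. Tzavaras, *A discrete variational scheme for isentropic processes in polyconvex thermoelasticity*, arXiv:1912.05835. Our numbering and comments refer to the arXiv text.
4. S. Demoulini, D. M. A. Stuart and A. E. Tzavaras, *A variational approximation scheme for three-dimensional elastodynamics with polyconvex energy*, Arch. Ration. Mech. Anal. 157 (2001), 325–344.
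5. S. Demoulini, D. M. A. Stuart and A. E. Tzavaras, *Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics*, Arch. Ration. Mech. Anal. 205 (2012), 927–961.
6. K. Koumatos, A. E. Tzavaras and A. Vikelis, *An energy-conserving variational scheme for adiabatic thermoelasticity with convex stored energy*, arXiv:2611.41661.
7. R. Lasarzik, *Energy-variational structure in evolution equations*, arXiv:2503.11438.
8. A. Miroshnikov and A. E. Tzavaras, *Convergence of variational approximation schemes for elastodynamics with polyconvex energy*, Z. Anal. Anwend. 33 (2014), 43–64.
9. T. Qin, *Symmetrizing nonlinear elastodynamic system*, J. Elasticity 50 (1998), 245–252.
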